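\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{sp}
\DeclareMathOperator{\Var}{Var}

\title{Rapid Mixing of the Balanced Up-Down Walk\\ for Two Districts on the Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Markov chains used to audit political districting plans move among balanced partitions of a graph, and very little has been proved about how quickly they converge. Akitaya, Cannon, Herschlag, Schoenbach, Tapp, and Tucker-Foltz recently studied the Balanced Up-Down (BUD) walk, which exchanges one edge of a spanning tree at a time while keeping the tree splittable into balanced parts. They proved that it is irreducible for two districts on simple grid graphs and left its mixing time open.

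We prove that, for two districts on the $n\times n$ grid, the BUD walk mixes in time polynomial in $n$. The bound holds from every starting tree and for every population tolerance, including exact balance. The proof also shows that the Flip Walk, which reassigns a single vertex per step, mixes in polynomial time when it targets the spanning tree distribution, even if the districts must stay within one vertex of their ideal size. Our main tool moves an arbitrary piece of one district into the other, one vertex at a time, with polynomial congestion. Some geometric assumption is necessary: there are simple grid graphs on which the BUD walk is irreducible but mixes exponentially slowly.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A districting plan is usually modeled as a partition of a graph into $k$ connected parts of nearly equal population. To decide whether an enacted plan is an outlier, one compares it with an ensemble of random plans. A standard target is the \emph{spanning tree distribution}, in which a plan is weighted by the product of the spanning tree counts of its districts, and the ensemble is typically produced by a Markov chain \cite{recom,cyclewalk}. It is therefore important to know how long such a chain must run.

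\subsection{Theoretical guarantees for existing chains}

Without the balance constraint the answer is known. The Up-Down walk on spanning trees is a matroid exchange walk, and it mixes rapidly on every graph \cite{ALOV2,ALOV4}. On grids with $k$ fixed, an inverse polynomial fraction of spanning trees can be split into balanced parts \cite{CPT}, which confirms a conjecture of \cite{CLLV}. So rejection sampling runs in polynomial time, although the rejection rate is too high for most applications.

For chains that stay balanced, most mixing results are negative. The Flip Walk (Glauber dynamics) for the uniform distribution can mix exponentially slowly with two districts on planar graphs \cite{NDS} and on grid subgraphs \cite{FP}. The positive results of \cite{FP} concern districts of bounded size and give $2^{O(n)}$ steps on the $n\times n$ grid. ReCom, which merges two districts and splits them again, can have locked configurations \cite{locked,EJV}, bottlenecks \cite{CLLV}, and states that take exponentially long to leave \cite{Gold}. Mixing bounds for ReCom on the complete graph are reported in \cite{AIM}. For $k=2$, ReCom redraws the entire plan and is a form of rejection sampling.

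The BUD walk, suggested in \cite{cyclewalk} and developed by Akitaya et al.~\cite{BUD}, is the Up-Down walk restricted to splittable trees. It was designed in the hope of keeping the guarantees of the Up-Down walk without its rejection step. Akitaya et al.\ proved irreducibility for $k=2$ on simple grid graphs and for triominoes on rectangles. They also observed experimentally that BUD decorrelates about as quickly as the unrestricted walk, but they obtained no mixing bound. Such a bound does not follow from \cite{ALOV2,CPT}, because restricting a rapidly mixing chain to a large set can create bottlenecks.

\subsection{Our contributions}

We prove that the BUD walk with two districts mixes in polynomial time on the square grid, from every starting tree and for every tolerance (Theorem~\ref{thm:bud}). We prove the same for the Flip Walk with the spanning tree distribution (Theorem~\ref{thm:flip}). To our knowledge, these are the first polynomial mixing bounds on the square grid for chains that make local changes and keep large districts balanced at all times.

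Section~\ref{sec:overview} states the results and outlines the proof. Section~\ref{sec:weights} gives two random walk estimates for the boundary between the districts. Section~\ref{sec:sweep} shows how to transfer a large region one vertex at a time, and Section~\ref{sec:routing} combines such transfers under exact balance. Section~\ref{sec:mixing} deduces the mixing bounds. It also shows that they fail for some of the graphs covered by the irreducibility theorem of \cite{BUD}.

The exponent in our bounds is an absolute constant, but it is very large and gives no practical run length. We treat only unit populations and $k=2$. We leave the case $k\ge3$ open.

\section{Technical overview and proof preview}\label{sec:overview}

\subsection{Preliminaries and main theorems}

Except in Section~\ref{sub:negative}, $G$ is the $n\times n$ grid, $N=n^2$, and $n$ exceeds a suitable absolute constant. The letters $C$ and $c$ denote positive absolute constants whose values may change.

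A \emph{partition} is an unordered pair $P=\{R,B\}$ of complementary nonempty vertex sets, called \emph{districts}, each inducing a connected subgraph. We often color them red and blue. Let $\Omega_\eps$ be the set of partitions with $\big||R|-|B|\big|\le\eps$, where $\eps\ge0$, and $\eps\ge1$ if $N$ is odd. Partitions in $\Omega_1$ are called \emph{even}. Writing $\tau$ for the number of spanning trees, set
\[
\spt(P)=\tau(R)\tau(B),\qquad Z=\sum_{P\in\Omega_\eps}\spt(P),\qquad \mu(P)=\spt(P)/Z .
\]
Let $B_2^\eps(G)$ be the set of spanning trees having an edge whose removal gives a partition in $\Omega_\eps$.

\begin{definition}[\cite{BUD}]
A step of the \emph{BUD walk} from $T\in B_2^\eps(G)$ adds a uniformly random edge outside $T$. It then deletes an edge of the resulting cycle, chosen uniformly among those that leave a tree in $B_2^\eps(G)$.
\end{definition}

The transition matrix is symmetric, so the uniform distribution is stationary \cite[Proposition 2.3]{BUD}. A \emph{flip} changes the district of one vertex so that the result is again a partition.

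\begin{definition}
A step of the \emph{Flip Walk} from $P\in\Omega_\eps$ does nothing with probability $1/2$. Otherwise it picks a uniformly random vertex. If flipping that vertex gives some $P'\in\Omega_\eps$, the walk moves to $P'$ with probability $\min\{1,\mu(P')/\mu(P)\}$.
\end{definition}

The \emph{mixing time} is the number of steps needed to come within total variation distance $1/4$ of stationarity from the worst starting state.

\begin{theorem}\label{thm:bud}
There is an absolute constant $C$ such that, for every tolerance $\eps$, the BUD walk on $B_2^\eps(G)$ has spectral gap at least $n^{-C}$ and mixing time at most $n^C$.
\end{theorem}

\begin{theorem}\label{thm:flip}
The same bounds hold for the Flip Walk on $\Omega_\eps$ whenever $2\le\eps\le 4N/5$.
\end{theorem}

Both theorems come from a multicommodity flow \cite{Sinclair}. A \emph{swap} takes one even partition to another by exchanging a red and a blue vertex that are not adjacent and each of which could be flipped alone.

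\begin{theorem}\label{thm:route}
Let $\eps\le4N/5$. There is a random sequence of at most $n^C$ flips and swaps within $\Omega_\eps$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item the first partition has law $\mu$;
\item the last partition is independent of the first;
\item each $P\in\Omega_\eps$ is visited with probability at most $n^C\mu(P)$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

The interface between the districts may initially fill the whole grid, and we must erase it without violating (iii). Straight replacement pieces are exponentially unlikely under $\mu$. We therefore draw new pieces as loop-erased random walks in the dual graph, as in \cite{Wilson,CPT}. Drawing or erasing one piece costs at most a polynomial factor, but we need an unbounded number of these operations.

Two estimates overcome this. First, a new piece can be drawn inside a strip at \emph{constant} cost, however complicated the interface is (Lemma~\ref{lem:draw}). Second, after a bounded change of weights, erasing a piece that crosses a different strip \emph{gains} any constant factor we like (Lemma~\ref{lem:erase}). So any number of steps, each drawing in strips of one kind and erasing across strips of the other kind, has constant total cost.

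We use this principle twice. In Section~\ref{sec:sweep} it cuts a region into pieces of half the diameter at constant cost. After $O(\log n)$ scales we reach single vertices at polynomial cost. A constant loss per scale is also the source of the polynomial bound for the critical Ising model in \cite{LS}.

In Section~\ref{sec:routing} we retract a red protrusion and a blue protrusion at equal speeds, and we pick a new protrusion whenever one is used up. This pairing is modeled on the elimination of leaf columns in \cite[Section 4.1]{BUD}. It ends with the interface inside a thin central strip. We then use most of the left half of the grid as a reservoir that maintains balance while we replace the rest of the interface.

\section{Interfaces and their weights}\label{sec:weights}

Draw the vertices of $G$ as the unit \emph{cells} of the square $[0,n]^2$. The dual graph $G^*$ has a vertex at each lattice point inside the square, called an \emph{inner point}, and one more vertex $o$ for the whole boundary. Its edges are the unit segments that separate two cells. Geometric statements about a subgraph of $G^*$ refer to this drawing, in which an edge at $o$ is a segment ending on the boundary. The \emph{faces} of a subgraph $\Gamma$ are the components of $G$ after the edges crossed by $\Gamma$ are deleted. An \emph{arc} is a simple lattice path made of edges of $G^*$ whose internal vertices are inner points.

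We identify a partition with its \emph{interface}, a cycle $\gamma$ of $G^*$. If $o\in\gamma$, then $\gamma$ is drawn as an arc between two boundary points, its \emph{terminals}. Otherwise $\gamma$ is an \emph{island}.

\subsection{Tame random subgraphs}

Let $D(\Gamma)$ be the set of inner points not on $\Gamma$. Let $W(\Gamma)$ be the principal minor of the Laplacian of $G^*$ indexed by $D(\Gamma)$. We recall some standard facts \cite{LL,LP}. By duality, $\spt(\gamma)=\tau(G^*/\gamma)$. By the matrix--tree theorem this equals $W(\gamma)$ if $o\in\gamma$. Otherwise it is $W(\gamma)$ times the effective conductance between $o$ and $\gamma$. Similarly, for $z\in D(\Gamma)$ the ratio $W(\Gamma\cup z)/W(\Gamma)$ is the effective resistance from $z$ to $\Gamma\cup o$. Hence
\begin{equation}\label{eq:basic}
\frac1n\le\frac{\spt(\gamma)}{W(\gamma)}\le4n,\qquad \frac14\le\frac{W(\Gamma\cup z)}{W(\Gamma)}\le n .
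\end{equation}

A \emph{$\Gamma$-excursion} is a lattice walk with $\ell\ge1$ steps whose internal vertices are in $D(\Gamma)$ and whose ends are not. Its \emph{weight} is $4^{1-\ell}$. The excursions from a given point have total weight at most $4$. An arc is \emph{attached} to $\Gamma$ if it is a $\Gamma$-excursion and is not an edge of $\Gamma$. For such an arc $\eta$, in either orientation, the formula for loop-erased random walk \cite[Chapter 9]{LL} reads
\begin{equation}\label{eq:lerw}
W(\Gamma\cup\eta)/W(\Gamma)=\text{total weight of the $\Gamma$-excursions with loop erasure $\eta$}.
\end{equation}
Both sides are the product of the diagonal Green's function values obtained by removing the internal vertices of $\eta$ one by one. In particular,
\begin{equation}\label{eq:crude}
\sum_{\eta\text{ attached to }\Gamma}W(\Gamma\cup\eta)\le n^3\,W(\Gamma).
\end{equation}

Every arc that we sample is drawn inside a prescribed open strip. For such an arc, let $q_\Gamma(\eta)$ be the part of the weight in \eqref{eq:lerw} that comes from excursions staying in the strip. It is again a ratio of determinants, so it does not depend on orientation. It is unaffected by parts of $\Gamma$ that these excursions cannot reach. If $\Gamma'\subseteq\Gamma$ and $\eta$ is attached to both, then
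\begin{equation}\label{eq:mono}
q_\Gamma(\eta)\le q_{\Gamma'}(\eta)\le W(\Gamma'\cup\eta)/W(\Gamma').
\end{equation}

\begin{definition}
A random subgraph $\Gamma$, possibly defined only on some event, is \emph{tame} if $\Pr(\Gamma=\Gamma_0)\le n^CW(\Gamma_0)/Z$ for all $\Gamma_0$. A \emph{tame route} is a random sequence of at most $n^C$ flips and swaps whose $t$-th interface is tame, uniformly in $t$.
\end{definition}

By \eqref{eq:basic}, a sample from $\mu$ is tame, and a tame route satisfies Theorem~\ref{thm:route}(iii). The following operations preserve tameness, with a larger exponent.
\begin{enumerate}[label=(T\arabic*),nosep]
\item Attach an arc whose conditional law is at most $Cq_\Gamma$. Here we use \eqref{eq:mono} and the fact that the arc is determined, within the enlarged graph, by its first edge and its length.
\item Pass to any subgraph from which $\Gamma$ can be rebuilt by adding $O(1)$ vertices and attaching $O(1)$ arcs. Here we use \eqref{eq:basic} and \eqref{eq:crude}.
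\item Select, in any manner, one of polynomially many uniformly tame graphs.
\end{enumerate}
We will compose these operations only a bounded number of times.

\subsection{Drawing new arcs}

Consider an open strip of width $w\ge2$ between two parallel lattice lines, and a lattice rectangle cut from it of length at most $Kw$. A \emph{crossing} is a lattice walk from one end of the rectangle to the other whose internal vertices lie inside the rectangle.

\begin{lemma}\label{lem:draw}
Let $\mE$ be a set of $\Gamma$-excursions in the strip, each with distinct ends. Suppose that every crossing contains a member of $\mE$, or its reversal, as a subwalk. Then there is a random path $\zeta$, the loop erasure of a member of $\mE$, with $\Pr(\zeta=\eta)\le C_1q_\Gamma(\eta)$ for all $\eta$. The constant $C_1$ depends only on $K$.
\end{lemma}

\begin{proof}
Take the rectangle to be $[0,w]\times[0,h]$ and give a crossing with $\ell$ steps the weight $4^{1-\ell}$. The total weight of the upward crossings is the sum over $0<x<w$ of the probability that simple random walk from $(x,1)$ exits through the top. Let $\theta>0$ solve $\cosh\theta=2-\cos(\pi/w)$, so that $\theta\le\pi/w$. Comparison with the harmonic function $\sin(\pi x/w)\sinh(\theta y)/\sinh(\theta h)$ shows that this total is at least $1/(2K\cosh\pi K)$.

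Fix a walk $\omega$. The crossings that contain $\omega$ have total weight at most the weight of $\omega$, since the parts before and after $\omega$ each sum to an exit probability. So $\mE$ has total weight at least $1/(4K\cosh\pi K)$. Sample a member of $\mE$ in proportion to its weight and erase its loops.
\end{proof}

We use the lemma in two ways. First, let $X$ and $X'$ be disjoint parts of $\Gamma$, or sides of the square, that both cut across a strip of width at least $cn$. Suppose that no other part of $\Gamma$ lies between them in the strip. Then every crossing of the whole square within the strip contains an excursion between $X$ and $X'$. We call the resulting arc a \emph{link}.

For the second use we need some terminology. The lines $x\in3w\Z$ divide the plane into closed \emph{vertical bands of scale $w$}. The open middle third of a band is its \emph{core}, and the closed outer thirds are its \emph{margins}. Horizontal bands are defined in the same way, and all statements about bands hold in both directions. A \emph{traversal} of a band or margin is a minimal arc joining its two bounding lines. An arc is \emph{long} if it contains a traversal of a margin.

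\begin{lemma}\label{lem:chord}
Let $\sigma\subseteq\Gamma$ be a traversal of a vertical band whose internal vertices have degree two in $\Gamma$. Let $F$ be a face of $\Gamma$ of height at most $(K-1)w$ that lies on exactly one side of $\sigma$. Then there is a random arc $\zeta$ attached to $\Gamma$ that runs through $F$, lies in the core, has exactly one end on $\sigma$, and satisfies $\Pr(\zeta=\eta)\le C_1q_\Gamma(\eta)$.
\end{lemma}

We call $\zeta$ a \emph{chord from $\sigma$}.

\begin{proof}
Use a rectangle in the core that extends above and below $F$. Call a half-edge \emph{special} if it leaves an internal vertex of $\sigma$ into $F$. The cells of $F$ along $\sigma$ form a walk in $G$ from the left of the core to its right, and this walk steps across an edge once for each special half-edge of that edge. Every crossing of the rectangle intersects this walk an odd number of times, so it uses special half-edges an odd number of times. Cut the crossing at its visits to points outside $D(\Gamma)$. Some part uses exactly one special half-edge. That part is an excursion through $F$ with exactly one end on $\sigma$, so Lemma~\ref{lem:draw} applies.
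\end{proof}

\subsection{Erasing long arcs}

\begin{lemma}\label{lem:erase}
For every $K$ and $\delta>0$ there are $M$ and $w_0$ with the following property. Fix bands of scale $w\ge w_0$ in one direction and a square $Q$ of side at most $Kw$. There is a function $V$ on subgraphs, with $W\le V\le MW$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item the ratio $V/W$ does not change when an arc lying in a core is added;
\item for every connected subgraph $\Gamma$ of $G^*$, we have $\sum_\eta V(\Gamma\cup\eta)\le\delta V(\Gamma)$, where the sum is over long arcs $\eta\subseteq Q$ attached to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be a large integer, $\rho=w/m$, and $w_0=10m$. Cover the intersection of $Q$ with the margins by $O_K(m^2)$ closed square tiles of side $\rho$, each contained in a margin. Let $u(\Gamma)$ count the tiles that contain no vertex of $\Gamma$, and set $V(\Gamma)=\lambda^{u(\Gamma)}W(\Gamma)$ for a large constant $\lambda$. Then (a) holds.

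For (b), fix one of the $O_K(1)$ margins that meet $Q$, say $\{0\le x\le w\}$. By \eqref{eq:lerw}, we must estimate the weight of the excursions whose loop erasure lies in $Q$ and traverses this margin. By symmetry it is enough to treat those that start in the set $X$ of lattice points of $Q\setminus D(\Gamma)$ with $x\le w/2$. They all visit $Y=Q\cap\{2w/3\le x\le w\}$. The excursions from $X$ that visit $Y$ have total weight at most the effective conductance between $X$ and $Y$ in $\Z^2$. This conductance is at most the Dirichlet energy of $\min\{1,6\operatorname{dist}(\cdot,Y)/w\}$, which is $O_K(1)$. So the arcs that decrease $u$ contribute $O_K(1/\lambda)V(\Gamma)$.

If an arc does not decrease $u$, then every vertex of its traversal is within distance $2\rho$ of $\Gamma$. If there is such an arc, then $\Gamma$ has vertices near both sides of the margin. Since $\Gamma$ is connected, each of its vertices is then joined to a point at distance at least $w/3$ by a lattice path in $\Gamma$ and the boundary of the square. Simple random walk has probability at least $c$ of making a circuit around the disc of radius $3\rho$ about its starting point before it moves distance $10\rho$. If it starts within $2\rho$ of $\Gamma$, such a circuit must leave $D(\Gamma)$.

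From its first visit to $Y$ onward, an excursion giving such an arc visits at least $m/100$ points that are within $2\rho$ of $\Gamma$ and are pairwise more than $25\rho$ apart. By the strong Markov property, these excursions have total weight $O_K\big((1-c)^{m/100}\big)$. Taking $m$ and $\lambda$ large proves (b).
\end{proof}

\section{Moving a region one vertex at a time}\label{sec:sweep}

\subsection{Fingers and sweeps}

\begin{definition}
A \emph{lens} consists of two paths $\beta,\alpha$ of $G^*$ with common ends $x\ne y$ whose union is a cycle, together with a face $H$ of that cycle. If $H$ contains a cell on the boundary of the square, we require $o\in\alpha\cup\beta$. We call $\beta$ the \emph{rim} and $\alpha$ the \emph{neck}. The \emph{closure} $\overline H$ is the subgraph of $G^*$ formed by the edges that border cells of $H$.

A \emph{finger} of an interface $\gamma$ is a lens with $\overline H\cap\gamma=\beta$. \emph{Converting} it replaces $\beta$ by $\alpha$, which moves $H$ to the other district. Two fingers are \emph{compatible} if their closures are disjoint, or if the closures meet only in $o$ and $o$ is an end of both rims.
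\end{definition}

A \emph{sweep} of a lens is a sequence $\beta=\beta_0,\dots,\beta_{|H|}=\alpha$ of $x$--$y$ paths in $\overline H$ that moves across the cells of $H$ one at a time. Given sweeps of two compatible fingers, let $\gamma_{i,j}$ be the result of $i$ steps of the first sweep and $j$ steps of the second. Every $\gamma_{i,j}$ is a cycle, and no cell of one finger is adjacent to a cell of the other. So if $\gamma_{i,j}$ is even, then changing both indices by one in a way that preserves the district sizes is a swap.

We build sweeps by \emph{splitting}. A path $\zeta$ through $H$ joining two distinct vertices of $\alpha\cup\beta$ divides the lens into two lenses, which can be converted one after the other as follows.
\begin{itemize}[nosep]
\item If both ends of $\zeta$ are on $\beta$, the part bounded by $\zeta$ and a subpath of $\beta$ goes first.
\item Otherwise, if both ends are on $\alpha$, the part bounded by $\zeta$ and a subpath of $\alpha$ goes last.
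\item Otherwise, the part whose boundary contains $x$ goes first.
\end{itemize}
Repeated splitting gives an ordered list of lenses, which we call \emph{pieces}. The \emph{current path} of a piece is the $x$--$y$ path obtained by converting all earlier pieces. Since $G^*$ is $2$-connected, every piece with more than one cell can be split. Cutting the boundary cycle of a piece at its two ends, and at $o$ if $o$ is on it, gives two or three arcs. These are the \emph{sides} of the piece.

\begin{definition}
The \emph{standard sweep} of a lens with $|H|\le0.9N$ is built in stages $i=1,2,\dots$. Stage $i$ uses bands of scale $w_i=\lfloor n/(10^4\,2^i)\rfloor$, vertical for odd $i$ and horizontal for even $i$. A band is \emph{usable} for a piece if a side of the piece traverses it and no side of the piece has an end in its interior. As long as some piece has a usable band, pick such a traversal by a fixed rule, draw a chord from it into the piece, and split the piece along the chord. Once $w_i$ falls below a large constant $w_0$, split all pieces into single cells by a fixed rule.
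\end{definition}

\begin{claim}\label{clm:size}
There is an absolute constant $K$ such that every piece in stage $i$ has diameter at most $Kw_i/3$. After stage $3$, every piece has diameter at most $n/100$.
\end{claim}

\begin{proof}
The sides of a piece have at most four ends in total. So at the end of a vertical stage each side traverses at most four bands, and hence lies in six consecutive bands. The union of the sides is connected in the plane, so it lies in a vertical strip of width $54w_i$. Each of the two rectangles of cells beside this strip is either contained in the piece or disjoint from it. The same holds for horizontal stages.

After stage $1$ the two rectangles have more than $0.9N$ cells together. So every piece misses a full column, and therefore contains no full row. After stage $2$ every piece then has height at most $54w_2$, and so contains no full column. From then on, stage $i$ bounds the width or the height of every piece by $54w_i$. The claim follows.
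\end{proof}

\subsection{Congestion of the standard sweep}

\begin{proposition}\label{prop:sweep}
Fix a connected subgraph $\Lambda$ of $G^*$ and vertices $x\ne y$ of $\Lambda$. Let $(H,\beta,\alpha)$ be a random lens, defined on some event, with ends $x,y$, with $\overline H\cap\Lambda=\{x,y\}$, and with $|H|\le0.9N$. Suppose that
\[
\Pr(\beta=\beta',\ \alpha=\alpha')\le A\,W(\Lambda\cup\beta'\cup\alpha')\quad\text{for all }\beta',\alpha' .
\]
Then each path $\eta$ occurs in its standard sweep with probability at most $n^CA\,W(\Lambda\cup\eta)$.
\end{proposition}

A neck can be very short, and Lemma~\ref{lem:erase} does not let us sum over short arcs. We therefore carry a stronger statement from scale to scale. The \emph{base} of a piece is the union of $\Lambda$ and the current path, with the edges and internal vertices of the piece's rim removed. An \emph{outline} of the piece is its base together with any subset of its sides. Outlines are connected.

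Fix a cell $v$. On the event $v\in H$, we follow the piece that contains $v$.

\begin{lemma}\label{lem:stage}
Suppose that at the start of a stage each graph $\Gamma$ is an outline of the piece containing $v$ with probability at most $A'W(\Gamma)$. Then the same holds at the end of the stage with $CA'$ in place of $A'$.
\end{lemma}

\begin{proof}
Take $V$ from Lemma~\ref{lem:erase} for the bands of this stage and the square $Q$ of side $Kw_i$ centered at $v$. We choose $\delta$ below. By Claim~\ref{clm:size}, $Q$ contains the piece. A \emph{step} is a split of the piece containing $v$. Let $a(\Gamma)$ be the probability that $\Gamma$ is an outline of this piece at some time during the stage.

The \emph{rank} of $\Gamma$ is its number of edges outside $\Lambda$ minus its number of inner points outside $\Lambda$. Attaching an arc increases the rank by one, and outlines have rank $0$, $1$, $2$, or $3$. Let $A_r$ be the maximum of $a(\Gamma)/V(\Gamma)$ over graphs of rank $r$. Put $A_{-1}=0$ and $A_*=\max_rA_r$.

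\smallskip\noindent\emph{Adding a chord.} Fix $\Gamma$ and an arc $\eta$ that lies in a core and is attached to $\Gamma$. We claim that
\begin{equation}\label{eq:twice}
\Pr(\text{at some step, $\Gamma$ is an outline and the chord drawn is $\eta$})\le2C_1\,a(\Gamma)\,q_\Gamma(\eta).
\end{equation}
Call a step an \emph{opportunity} if $\Gamma$ is an outline and the chosen traversal $\sigma$ contains an end $z$ of $\eta$. Then $z$ is an internal vertex of a side and $z\in\Gamma$, so this whole side belongs to $\Gamma$. Hence $\sigma$ is determined by $\Gamma$ and $z$: follow $\Gamma$ from $z$ in both directions to the boundary of the band. The chord drawn at this step puts the first and last edges of $\sigma$ on different pieces, so $\sigma$ is never chosen again. Thus there are at most two opportunities, one for each end of $\eta$. At each of them, $\eta$ is drawn with conditional probability at most $C_1q_\Gamma(\eta)$, by Lemma~\ref{lem:chord} and \eqref{eq:mono}. This proves \eqref{eq:twice}.

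In the event in \eqref{eq:twice}, each end of $\eta$ lies on the boundary of the square or has degree three in $\Gamma\cup\eta$. So $\Gamma\cup\eta$ determines $\eta$ up to boundedly many choices. By \eqref{eq:mono} and Lemma~\ref{lem:erase}(a), every graph $\Gamma^+$ of rank $r$ satisfies
\begin{equation}\label{eq:plus}
\Pr(\text{at some step, $\Gamma^+$ is an outline with the new chord attached})\le C_2A_{r-1}V(\Gamma^+),
\end{equation}
where $C_2\ge1$ does not depend on $\delta$.

\smallskip\noindent\emph{Outlines after a split.} The ends of the chord $\zeta$ cut one or two sides into \emph{segments}. Every segment is long. Indeed, it either runs from the core to an end of a side, which is not in the interior of the band, or it joins the two ends of $\zeta$ and so contains an end of $\sigma$.

Let $\Gamma'$ be an outline of either new piece. It consists of the old base, some uncut sides, some segments, and possibly $\zeta$. If an end $z$ of $\zeta$ is an inner point lying in $\Gamma'$, then a segment at $z$ also lies in $\Gamma'$. To see this, note that either $z$ is an end of the new piece, in which case the new base reaches $z$ along a segment, or $z$ is internal to a new side, which continues from $\zeta$ along a segment.

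Let $\Gamma$ be the old outline made of those old sides that share an edge with $\Gamma'$. If $\zeta\subseteq\Gamma'$, then $\zeta$ is attached to $\Gamma$ and we put $\Gamma^+=\Gamma\cup\zeta$. Otherwise we put $\Gamma^+=\Gamma$. We recover $\Gamma^+$ from $\Gamma'$ by attaching the maximal missing subarcs of the cut sides in $\Gamma$. There are at most two of these, and they are long and lie in $Q$. If there are none, then $\Gamma'$ is an old outline, with or without the chord attached.

\smallskip\noindent\emph{The recursion.} Consider the first time that $\Gamma'$ is an outline. Either this is the start of the stage, or $\Gamma'$ is an old outline with the chord attached, or $\Gamma'$ comes from some $\Gamma^+$ by erasing one or two long arcs. By \eqref{eq:plus} and Lemma~\ref{lem:erase}(b),
\[
A_r\le A'+C_2A_{r-1}+(\delta+\delta^2)(C_2+1)A_*\qquad(0\le r\le3).
\]
So $A_*\le4C_2^3\big(A'+2\delta(C_2+1)A_*\big)$. With $\delta=1/(16C_2^3(C_2+1))$ we get $A_*\le8C_2^3A'$. Hence $a(\Gamma)\le8C_2^3MA'W(\Gamma)$. This choice of $\delta$ also fixes the constants $M$ and $w_0$.
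\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
By \eqref{eq:crude}, the hypothesis of Lemma~\ref{lem:stage} holds initially with $A'=n^CA$. There are at most $\log_2n$ stages, so it still holds after the last one, with a larger $C$. At that point the piece containing $v$ has bounded diameter, and the union of $\Lambda$ with its current path is an outline. Every path that occurs while this piece is swept differs from its current path only within bounded distance of $v$. By \eqref{eq:basic}, such a change alters $W$ by a factor $n^{O(1)}$. Summing over these changes and over $v$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:two}
Let $\gamma$ be a random interface with two compatible fingers, each with at most $0.9N$ cells. Suppose that the union of $\gamma$ and the two necks is tame. If the fingers are given conditionally independent standard sweeps, then every $\gamma_{i,j}$ is tame. The same holds with a single finger.
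\end{corollary}

\begin{proof}
Fix the four ends of the rims and the part $\gamma'$ of $\gamma$ outside the rims. Apply Proposition~\ref{prop:sweep} to the first finger, with $\Lambda$ consisting of $\gamma'$ and a fixed rim and neck for the second finger. Then apply it to the second finger, with $\Lambda$ consisting of $\gamma'$ and a fixed $i$-th path of the first sweep. Finally sum over the polynomially many choices of the ends, which determine the decomposition of $\gamma_{i,j}$ up to boundedly many possibilities.
\end{proof}

\begin{remark}\label{rem:small}
Call the pieces present after stage $3$ \emph{small}. In the setting of Corollary~\ref{cor:two}, Lemma~\ref{lem:stage} also shows that the union of the neck of a small piece with the interface just before its conversion is tame. Moreover, Proposition~\ref{prop:sweep} and Corollary~\ref{cor:two} hold, with the same proofs, for the sweep of a small piece that starts at stage $4$.
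\end{remark}

\section{Routing under exact balance}\label{sec:routing}

In this section we prove Theorem~\ref{thm:route}. Bands have scale $w=\lfloor n/10^5\rfloor$ and are vertical unless we say otherwise. We ignore rounding when placing strips at fixed multiples of $n$.

\subsection{Finding narrow fingers}

An interface is \emph{wide} if it traverses at least $20$ bands. A finger is \emph{narrow} if it has the following three properties:
\begin{enumerate}[label=(N\arabic*),nosep]
\item its neck is an arc in a core, or two arcs in different cores joined at $o$;
\item its rim is a long arc (in particular, $o$ is not internal to the rim);
\item its rim and neck lie in six consecutive bands.
\end{enumerate}
For a neck made of two arcs, let $q_\Gamma$ be the product of their two values. Since the arcs lie in different cores, \eqref{eq:mono} still holds.

\begin{lemma}\label{lem:fingers}
Let $\gamma$ be wide.
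\begin{enumerate}[label=(\alph*),nosep]
\item For each color there is a random narrow finger of that color whose neck has law at most $Cq_\gamma$.
\end{enumerate}
Now let $U$ be a narrow finger, and let $\Theta$ be the union of $\gamma$ and its neck.
\begin{enumerate}[label=(\alph*),nosep,start=2]
\item If $\gamma$ is an island, there is a random narrow finger of the opposite color, compatible with $U$, whose neck has law at most $Cq_\Theta$.
\item If $\gamma$ is not an island and $U'$ is a narrow finger whose rim shares an inner point with the rim of $U$, there is a random narrow finger of some color, compatible with both $U$ and $U'$, whose neck has law at most $Cq_\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), put $\Theta=\gamma$. Call a band \emph{free} if $\gamma$ traverses it and its interior contains no terminal. Call a free band \emph{remote} if its interior misses the rims and necks of the given fingers. There are at least six remote bands. The interior of a remote band misses those fingers entirely, since a finger cannot contain a band that $\gamma$ traverses.

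\smallskip\noindent\emph{The first cut.} If $\gamma$ is an island and we want the outer color, draw links from the top of the square to $\gamma$ in two remote cores. In (c), draw one such link. In the remaining cases, draw a chord from a traversal of a remote band into the district of the desired color. This cut divides a district into two fingers.

In (b) and (c), the rims of the given fingers form an arc that avoids the cut, so it lies in the rim of one of the two new fingers. Let $H_0$ be the other one. It is compatible with the given fingers. In (a), let $H_0$ be one of the two fingers whose rim does not have $o$ as an internal vertex. In all cases $H_0$ satisfies (N1). It also satisfies (N2), because its rim starts in a core and reaches a terminal, another core, or an end of the chosen traversal.

\smallskip\noindent\emph{Refinement.} Consider the free bands whose cores miss the neck of $H_0$. For every traversal of such a band by the rim of $H_0$, independently draw a chord from it into $H_0$. A \emph{candidate} is a finger of $\gamma$ inside $H_0$ that satisfies (N1) and (N2) and whose neck consists of sampled arcs, including those of the first cut. Let $H$ be a candidate with the fewest cells.

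Suppose the rim of $H$ traverses a free band whose core misses the necks of both $H$ and $H_0$. The chord $\zeta$ drawn from this traversal runs through $H$. If $\zeta$ ends on the rim, it cuts off a smaller candidate. Otherwise it ends on the boundary of the square, so $o$ is an end of the rim of $H$ or is internal to its neck. In the first case $\zeta$ is the neck of a smaller candidate. In the second case $\zeta$ and one arc of the neck of $H$ form such a neck. The new rim is long for the same reasons as before, so each case contradicts minimality.

So the rim of $H$ traverses at most four bands: two for each neck if $\gamma$ is an island, and otherwise one for each neck and each terminal. This gives (N3).

An arc can be a chord from at most two traversals, so a given arc $\eta$ is sampled with probability at most $Cq_\Theta(\eta)$. Each draw obeys its bound conditionally on the earlier draws. Hence two given arcs $\eta,\eta'$ in different cores are both sampled with probability at most $Cq_\Theta(\eta)q_\Theta(\eta')$. This bounds the law of the neck of $H$.
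\end{proof}

\subsection{Confining the interface}

A \emph{configuration} $(\gamma,U,i)$ consists of an interface $\gamma$, a finger $U$ equipped with a sweep, and an index $0\le i\le|U|$. It represents the partition reached after $i$ steps of the sweep, and we require this partition to be even. We call $U$ the \emph{active} finger and allow it to be absent. The \emph{central strip} is $\{0.47n\le x\le0.53n\}$.

\begin{proposition}\label{prop:confine}
From any tame even partition there is a tame route of swaps to a configuration $(\gamma,U,i)$ with the following properties. Both $\gamma$ and $U$ lie in the central strip, and the union of $\gamma$ and the neck of $U$ is tame. If $U$ is present, it is a small piece as in Remark~\ref{rem:small}, and given $(\gamma,U,i)$ its sweep is the standard one from stage $4$ on.
\end{proposition}

\begin{proof}
If the initial interface is wide, draw $U$ by Lemma~\ref{lem:fingers}(a) and set $i=0$. While $\gamma$ is wide, perform the following \emph{round}.

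\smallskip\noindent\emph{Choosing a partner.} If $\gamma$ is an island, draw $H$ by Lemma~\ref{lem:fingers}(b). Otherwise use (a) to draw $U'$ of the color opposite to $U$. If $U'$ is compatible with $U$, put $H=U'$. If it is not, the two rims share an inner point, and we draw $H$ by (c).

\smallskip\noindent\emph{Moving.} If $H$ and $U$ have opposite colors, advance both sweeps together until one finger is fully converted. If they have the same color, advance the sweep of $H$ while reversing that of $U$, until $H$ is converted or $i=0$. In the latter case discard $U$, and advance $H$ and $U'$ together until one of them is converted. Finally, update $\gamma$ by the converted finger, breaking ties arbitrarily, and let the finger that was moving with it be the active one.

\smallskip
All of these moves are swaps. Each round replaces a long rim by a neck that lies in cores, so the number of margin traversals in $\gamma$ decreases. Hence there are at most $2N$ rounds. When a finger is drawn, it lies in one district of the current even partition, so it has at most $\lceil N/2\rceil$ cells. The sequence of triples $(\gamma,U,i)$ depends on the sizes of the fingers but not on their sweeps.

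\smallskip\noindent\emph{The sweeps.} A narrow finger with fewer than $N/4$ cells gets a standard sweep. Any other narrow finger is called \emph{huge}. A huge finger contains all cells on one side of its six bands and none on the other. Inside it we draw a link $\lambda$ from the top of the square to the bottom, at distance between $0.01n$ and $0.02n$ from the six bands. We also draw a link from $\lambda$ to the rim or neck, at height between $0.49n$ and $0.51n$.

These links split the finger into three pieces: the part beyond $\lambda$, and two \emph{slivers} with more than $0.004N$ cells each. The part beyond $\lambda$ borders no edge of the rim or neck, so it is neither first nor last in the order of conversion. We give each of the three pieces a standard sweep.

\smallskip\noindent\emph{Tameness.} Let $\gamma_t$ be the interface after $t$ rounds, and let $\Theta_t$ be its union with the active neck. Take $V$ from Lemma~\ref{lem:erase} with $Q$ the whole square. Let $A_t$ be the least number such that the laws of both $\gamma_t$ and $\Theta_t$ are at most $A_tV$. Then $A_0\le n^C/Z$.

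Each of $\gamma_{t+1}$ and $\Theta_{t+1}$ arises from $\gamma_t$ or $\Theta_t$ by adding at most two newly drawn necks and then erasing one rim. If two necks are added, they lie in different districts. A neck does not affect the value of $q$ in the other district, and the enlarged graph has boundedly many decompositions into an interface and necks. So by Lemmas~\ref{lem:fingers} and~\ref{lem:erase}(a), the enlarged graph has law at most $CA_tV$, with $C$ independent of $\delta$. The erased rim is long, so Lemma~\ref{lem:erase}(b) gives $A_{t+1}\le C\delta A_t$. For small $\delta$ we conclude that $A_t\le A_0$ for all $t$.

In particular, the union of $\gamma_t$ with the necks of any two fingers that move together is tame, uniformly in $t$. We account for huge fingers by (T1) and (T2). Corollary~\ref{cor:two} and (T3) now show that the route is tame.

\smallskip\noindent\emph{The last configuration.} When $\gamma$ is no longer wide, it lies in $21$ consecutive bands. So $\gamma$ and the six bands of $U$ lie in a vertical strip $\Sigma$ of width at most $n/1000$. Every face formed by $\gamma$ and the neck of $U$ has at most $\lceil N/2\rceil$ cells, because it is $U$ or lies in a district of the current partition. Each of the two rectangles beside $\Sigma$ lies in one face. Hence each has more than $0.498N$ cells, and $\Sigma\subseteq\{0.498n\le x\le0.502n\}$.

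If $U$ contains neither rectangle, then $U\subseteq\Sigma$. If it contains one, then $U$ is huge, and the other rectangle has a single color in the current partition. At most $0.003N$ cells of $U$ have that color, so $\min\{i,|U|-i\}\le0.003N$. The sweep is therefore in one of the slivers, and both the slivers and $\lambda$ lie in the central strip.

In either case, replace $U$ by the small piece that is currently being swept, and update $\gamma$ by converting all earlier pieces. This does not change the partition represented. The choice of piece depends only on the sizes of the small pieces, not on their sweeps. Remark~\ref{rem:small} and (T3) finish the proof.
\end{proof}

\subsection{Forgetting the starting partition}

We first construct the partition at which all routes will end. Independently of everything else, draw the following links.
\begin{itemize}[nosep]
\item Three links $\lambda_1,\lambda_2,\lambda_3$ from the top of the square to the bottom, with $x/n$ in $(0.42,0.43)$, $(0.45,0.46)$, and $(0.54,0.55)$, respectively.
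\item A link $r_1$ from $\lambda_1$ to $\lambda_2$ and a link $r_2$ from $\lambda_3$ to the right side of the square, both with $y/n$ in $(0.49,0.51)$.
\item A link $s$ from $\lambda_2$ to $\lambda_3$, with $y/n$ in $(0.90,0.91)$.
\end{itemize}
Let $u$ be the end of $r_1$ on $\lambda_1$. Let $\xi^*$ be the path from $u$ to the right side that follows $r_1,\lambda_2,s,\lambda_3,r_2$ in turn. The region $L$ to the left of $\lambda_1$ is a lens with ends $u$ and $o$. Give it a standard sweep from the upper part of $\lambda_1$ to the lower part.

Each path of this sweep forms an interface together with $\xi^*$. We have $|L|\ge0.42N$, and $r_2$ leaves at least $0.22N$ cells of each color in $\{x\ge0.55n\}$. Therefore
\begin{equation}\label{eq:slack}
\text{each color has at most $0.36N$ cells outside $L$.}
\end{equation}
So exactly one of these interfaces gives the upper district $\lceil N/2\rceil$ cells. Call this partition $P^*$.

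\begin{proposition}\label{prop:forget}
There is a tame route of even partitions from the configuration of Proposition~\ref{prop:confine} to $P^*$.
\end{proposition}

\begin{proof}
The two sides of the central strip have different colors, say red on the left. So $\gamma$ runs between the top and the bottom of the square. Draw a link $c_1$ from $\lambda_2$ to $\gamma$ and a link $c_2$ from $\lambda_3$ to $\gamma$. Place them in disjoint horizontal strips of height $0.01n$ that lie in $\{0.3n\le y\le0.4n\}$ and miss $\overline U$. Let $z_1,z_2$ be their ends on $\gamma$, and name the terminals so that $p,z_1,z_2,p'$ occur along $\gamma$ in this order.

The excursions that define $\lambda_1,\lambda_2,\lambda_3,r_1,r_2$ avoid the central strip. So by (T1), the union of $\gamma$, the neck of $U$, and all links other than $s$ is tame.

\smallskip\noindent\emph{Step 1: Make $L$ active.} Let $H_1$ be the red finger with rim $\gamma[p,z_1]$ whose neck follows $c_1,\lambda_2,r_1$ and then $\lambda_1$ to the side of the square that contains $p$. Let $H_2$ be the blue finger with rim $\gamma[z_2,p']$ whose neck follows $c_2,\lambda_3,r_2$. These fingers are compatible, and
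\[
|U|\le10^{-4}N,\qquad 0.009N\le|H_1|\le0.11N,\qquad 0.22N\le|H_2|\le0.31N .
\]
Once $H_1$ is converted, $L$ is a red finger compatible with $H_2$. If $p$ is on the bottom, we run the sweep of $L$ in reverse.

The rim of $U$ avoids $z_1$ and $z_2$ and cannot reach both terminals. So $U$ is compatible with $H_1$ or with $H_2$. Advance the standard sweep of that finger while moving $U$ in the compensating direction, until $U$ is fully converted or fully restored. This may change the rim of the other finger, but not its neck or the bounds above. Now advance $H_2$ together with $H_1$, and then together with $L$, until $H_2$ is converted. By the size bounds, this happens during the sweep of $L$. The route so far is tame by (T2), Corollary~\ref{cor:two}, and Remark~\ref{rem:small}.

From now on \eqref{eq:slack} holds, so the sweep of $L$ is never at either end. We can therefore convert any finger whose closure lies in $\{0.45n\le x\le0.55n\}$ and avoids $o$, while moving $L$ to compensate.

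\smallskip\noindent\emph{Step 2: Clear the top.} All that remains of $\gamma$ is an arc $\xi$ from $z_1$ to $z_2$ in the central strip. Fix a horizontal band between heights $0.7n$ and $0.8n$. Both ends of $\xi$ are below it. So if $\xi$ has a traversal $\sigma$ of this band, it has another one, $\sigma'$. Draw a chord from $\sigma$ on the side facing $\sigma'$. The chord stays between $\sigma$ and $\sigma'$, hence in the central strip, and it ends on $\xi$. It is the neck of a finger whose rim is a long subarc of $\xi$. Convert this finger, and repeat as long as $\xi$ traverses the band.

Each repetition decreases the number of traversals of horizontal margins, so there are at most $2N$ repetitions. Consider the union of $\xi$ with all links other than $s$. This graph is connected and has boundedly many branch points, and each repetition attaches a chord in a core and erases a long arc. As in the proof of Proposition~\ref{prop:confine}, Lemmas~\ref{lem:chord} and~\ref{lem:erase} turn a bound $AV$ on its law into the bound $C\delta AV\le AV$. So the graph stays uniformly tame. By (T1), (T2), and Corollary~\ref{cor:two}, the route is tame as well.

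\smallskip\noindent\emph{Step 3: Move to $\xi^*$.} Now $\xi$ lies below height $0.8n$, so it does not meet the strip in which $s$ was drawn. Given $\lambda_2$ and $\lambda_3$, the link $s$ is independent of the route so far. Hence (T1) applies to $s$. The present path from $u$ to the right side and the path $\xi^*$ separate on $\lambda_2$, rejoin on $\lambda_3$, and are disjoint in between. They enclose a finger, which we convert.

We have now reached $P^*$, unless $N$ is odd and the lower district is the larger one. In that case one more step of the sweep of $L$ is a flip to $P^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
Sample $\gamma$ from $\mu$. If it is not even, let $B$ be its larger district, so that $|B|\le0.9N$. The interface has width or height at least $n/4$, since otherwise one district would have at most $N/16$ cells. So it is wide in one of the two directions. The first cut in the proof of Lemma~\ref{lem:fingers}(a) divides $B$ into two fingers, and the larger one has at least $|B|/2\ge|B|-N/2$ cells. Follow its standard sweep until the partition is even. These flips stay in $\Omega_\eps$, and they form a tame route by (T1) and Corollary~\ref{cor:two}.

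Continue with Propositions~\ref{prop:confine} and~\ref{prop:forget}. The whole route is tame, which gives (iii), and it ends at $P^*$, which gives (ii).
\end{proof}

\section{Mixing times}\label{sec:mixing}

\subsection{Rapid mixing on the square grid}

Write $P\sim P'$ if $P,P'\in\Omega_\eps$ differ by a flip or a swap.

\begin{lemma}\label{lem:poincare}
For $\eps\le4N/5$ and every function $g$ on $\Omega_\eps$,
\[
\Var_\mu(g)\le n^C\sum_{P}\mu(P)\sum_{P'\sim P}\big(g(P)-g(P')\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $P_0,\dots,P_\ell$ be the sequence from Theorem~\ref{thm:route}. By (i) and (ii), $\Var_\mu(g)\le\mathbb E\,(g(P_0)-g(P_\ell))^2$. Apply the Cauchy--Schwarz inequality along the sequence, and then use (iii).
\end{proof}

An edge on a cycle of a connected graph with at most $N$ vertices has effective resistance at most $1-1/N$. So deleting it divides the number of spanning trees by at most $N$. If a vertex $u\in R$ can be flipped, we may delete all but one of its edges in $R$ in this way, which gives
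\begin{equation}\label{eq:leaf}
\tau(R-u)\ge\tau(R)/N^3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
By \eqref{eq:leaf}, a flip changes $\mu$ by a factor of at most $N^3$. So every flip within $\Omega_\eps$ has transition probability at least $1/(2N^4)$. A swap is a sequence of two flips within $\Omega_2$, provided that the first vertex leaves a largest district. Lemma~\ref{lem:poincare} therefore gives spectral gap at least $n^{-C}$. The chain is lazy and $\min_P\mu(P)\ge2^{-2N}$, so the mixing bound follows \cite[Chapter 12]{LevinPeres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bud}]
Let $f$ be a function on $B_2^\eps(G)$. For a set $\mT$ of trees, let $\mD_\mT(f)$ be the sum of $(f(T)-f(T'))^2$ over pairs in $\mT$ that differ by one edge exchange. Write $\mD(f)$ when $\mT=B_2^\eps(G)$. Each such exchange has BUD transition probability at least $N^{-2}$. So for the spectral gap it suffices to find a number $a$ with
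\begin{equation}\label{eq:goal}
\sum_T(f(T)-a)^2\le n^C\,\mD(f).
\end{equation}
The down-up walk on the bases of a matroid of rank $r$ has spectral gap at least $1/r$ \cite{ALOV2}. So if $\mT$ is the set of bases of a matroid and $\bar f$ is the mean of $f$ on $\mT$, then
\begin{equation}\label{eq:matroid}
\sum_{T\in\mT}(f(T)-\bar f)^2\le N\,\mD_\mT(f).
\end{equation}
A tree of maximum degree at most four has an edge with at least $(N-1)/4$ vertices on each side. So for $\eps>4N/5$ every spanning tree is splittable, and \eqref{eq:matroid} gives \eqref{eq:goal}. Assume now that $\eps\le4N/5$.

For $P\in\Omega_\eps$, let $\mT(P)$ be the set of trees made of a spanning tree of each district and one edge between the districts. These are the bases of a direct sum of three matroids, and $|\mT(P)|\le2N\spt(P)$. Every tree in $B_2^\eps(G)$ lies in at least one and at most $N$ of these sets. Let $g(P)$ be the mean of $f$ on $\mT(P)$. By \eqref{eq:matroid},
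\begin{equation}\label{eq:fiber}
\sum_P\sum_{T\in\mT(P)}(f(T)-g(P))^2\le N^2\,\mD(f).
\end{equation}

Suppose that $P'$ arises from $P=\{R,B\}$ by swapping $u\in R$ and $v\in B$. Take any spanning trees of $R-u$ and $B-v$, and add fixed edges from $u$ to each of them. Joining $v$ to $B-v$ by a fixed edge gives a tree $T\in\mT(P)$. Joining $v$ to $R-u$ instead gives a tree $T'\in\mT(P')$, one exchange away from $T$ (compare \cite[Lemma 4.4]{BUD}). For a flip of $u$, the same construction without $v$ gives a tree $T=T'$ in both sets. By \eqref{eq:leaf}, we obtain a matching between $\mT(P)$ and $\mT(P')$ with at least $\spt(P)/N^6$ pairs. Summing over these pairs,
\[
\spt(P)(g(P)-g(P'))^2\le3N^6\sum_{(T,T')}\Big[(g(P)-f(T))^2+(f(T)-f(T'))^2+(f(T')-g(P'))^2\Big].
\]
Each partition has at most $N^2$ neighbors. Summing over $P\sim P'$ and using \eqref{eq:fiber} and Lemma~\ref{lem:poincare}, we get $Z\Var_\mu(g)\le n^C\mD(f)$. With $a=\mathbb E_\mu g$,
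\[
\sum_T(f(T)-a)^2\le2N^2\,\mD(f)+4NZ\Var_\mu(g)\le n^C\,\mD(f),
\]
which is \eqref{eq:goal}.

The walk stays where it is with probability at least $1/N$, so all of its eigenvalues are at least $-1+2/N$. It has at most $2^{2N}$ states, and the mixing bound follows \cite[Chapter 12]{LevinPeres}.
\end{proof}

\subsection{Negative results: bottlenecks on simple grid graphs}\label{sub:negative}

A \emph{simple grid graph} is the part of $\Z^2$ on and inside a simple lattice cycle. Under exact balance, the two-district BUD walk is irreducible on every such graph, and its state space has linear diameter \cite[Theorem 4.2]{BUD}. Theorem~\ref{thm:bud} does not extend to this class. The example below adapts the ladder constructions used against ReCom in \cite{CLLV,Gold}.

\begin{proposition}
For infinitely many $N$ there is a simple grid graph $G$ with $N$ vertices on which the BUD walk on $B_2^0(G)$ has mixing time at least $e^{cN}$.
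\end{proposition}

\begin{proof}
Attach $2\times\ell$ ladders to three sides of a $2\times2$ hub. At the far end of each ladder attach a centered $m\times m$ block, where $m=2\lceil5\sqrt\ell\rceil$. Then $N=3m^2+6\ell+4=\Theta(\ell)$.

Two blocks contain more than $N/2$ vertices, so in a balanced partition some block has both colors. A block and its ladder contain fewer than $N/2$ vertices, so both colors run the whole length of that ladder. Let $\mathcal A_i$ be the set of splittable trees with at most one rung in ladder $i$. These three sets cover $B_2^0(G)$. Let $\mathcal X$ be the set of spanning trees that have at most two rungs in each of two ladders. Any tree lying in two of the sets $\mathcal A_i$ is in $\mathcal X$, and every step that leaves some $\mathcal A_i$ ends in $\mathcal X$.

Let $t\ge2^{\ell-1}$ and $b$ be the numbers of spanning trees of a ladder and of a block. A spanning tree of $G$ restricts to a forest with at most four components on each ladder and block, so $|\mathcal X|\le N^{O(1)}tb^3$.

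To bound $|\mathcal A_i|$ from below, cut block $i$, ladder $i$, and the hub along their common center line, and give one of the other two arms to each half. This partition is balanced. Deleting all but one of the $m$ cut edges of the block divides its number of spanning trees by at most $N^m$. So $|\mathcal A_i|\ge t^2b^3N^{-m}$, and $|\mathcal X|/|\mathcal A_i|\le e^{-c\ell}$ for large $\ell$.

The smallest $\mathcal A_i$ therefore contains at most half of the states. Since the transition matrix is symmetric, this set has conductance at most $e^{-c\ell}$. The bottleneck bound \cite[Chapter 7]{LevinPeres} completes the proof.
\end{proof}

\end{document}
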